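# Improved projections on the dimension-8 $ZZ\gamma$ and $Z\gamma\gamma$ operators via $W\gamma$ and $WZ$ production at HL-LHC and HE-LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best LHC projections for the dimension-8 neutral triple gauge operators come from $Z\gamma$ production, chiefly $pp\to\nu\bar\nu\gamma$. We show analytically, at leading order, that three of the four operators are measured better in $W\gamma$ and $WZ$ production. In $pp\to\ell\nu\gamma$ an azimuthal asymmetry is linear in $C_{BW}/\Lambda^4$, and we prove a lower bound on its significance that does not involve the size of the irreducible background. At HL-LHC with 3 ab$^{-1}$ (HE-LHC with 15 ab$^{-1}$), with diboson masses below 3 TeV (5.8 TeV) and unit efficiency, the expected $2\sigma$ limits on $C_{BW}/\Lambda^4$, $C_{\tilde BW}/\Lambda^4$ and $C_{WW}/\Lambda^4$ are 0.068 (0.0082), 0.15 (0.019) and 0.39 (0.049) TeV$^{-4}$. They are stronger than the published projections, and 3.5, 1.7 and 1.2 times stronger than an idealized $\nu\bar\nu\gamma$ analysis at HL-LHC under identical assumptions. They remain valid when all four couplings are free. The single-coupling limit on $C_{BB}/\Lambda^4$ is not improved.

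## I. INTRODUCTION

Vertices among three neutral gauge bosons are absent at tree level in the Standard Model (SM) and in its dimension-6 extension. These neutral triple gauge couplings (NTGC) therefore test dimension-8 operators directly. Their effects grow quickly with energy, which makes them a natural target for the High Luminosity LHC (HL-LHC, 14 TeV, 3 ab$^{-1}$) and the High Energy LHC (HE-LHC, 27 TeV, 15 ab$^{-1}$).

We work with the Lagrangian of Ref. [1],

$$\mathcal L=\mathcal L_{SM}+\sum_i\frac{C_i}{\Lambda^4}(\mathcal O_i+\mathcal O_i^\dagger),\tag{1}$$

$$\begin{aligned}
\mathcal O_{BW}&=iH^\dagger B_{\mu\nu}W^{\mu\rho}\{D_\rho,D^\nu\}H, &\mathcal O_{WW}&=iH^\dagger W_{\mu\nu}W^{\mu\rho}\{D_\rho,D^\nu\}H,\\
\mathcal O_{BB}&=iH^\dagger B_{\mu\nu}B^{\mu\rho}\{D_\rho,D^\nu\}H, &\mathcal O_{\tilde BW}&=iH^\dagger \tilde B_{\mu\nu}W^{\mu\rho}\{D_\rho,D^\nu\}H.
\end{aligned}\tag{2}$$

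Here $W_{\mu\nu}=W^I_{\mu\nu}\tau^I/2$, $\tilde B_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}B^{\alpha\beta}$ and $D_\mu=\partial_\mu-igW^I_\mu\tau^I/2-ig'YB_\mu$. Only $\mathcal O_{\tilde BW}$ conserves CP. From now on $C_i$ stands for $C_i/\Lambda^4$ in TeV$^{-4}$, and energies are in TeV. The usual form factor is $h_3^Z=v^2M_Z^2C_{\tilde BW}/(4s_Wc_W)=2.99\times10^{-4}\,C_{\tilde BW}$. If the dual tensor is defined without the factor $\frac12$, all our limits on $C_{\tilde BW}$ must be halved.

Table I lists measured and projected limits. Senol, Denizli, Yilmaz, Turk Cakir and Cakir [2] obtained HL-LHC and HE-LHC projections from $\nu\bar\nu\gamma$ with a fast detector simulation. The strongest 3 ab$^{-1}$ projection known to us is that of Ellis, He and Xiao [3], made at leading order with unit efficiency and $\sqrt{\hat s}<3$ TeV. They find a comparable reach with charged leptons [4]. The $\nu\bar\nu\gamma$ limits rest on the squared anomalous amplitude. Limits from CP-odd interference in $\ell^+\ell^-\gamma$ are much weaker, about $|C_{BW}|<6$ with 300 fb$^{-1}$ [5].

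**TABLE I.** Limits on $|C_i|$ from $\nu\bar\nu\gamma$ at 95% C.L. or $2\sigma$. The $C_{\tilde BW}$ entries of Refs. [3, 7] are converted from $h_3^Z$. The other entries of Ref. [3] are converted from the quoted scales.

| | $C_{BW}$ | $C_{\tilde BW}$ | $C_{WW}$ | $C_{BB}$ |
|---|---|---|---|---|
| ATLAS, 36.1 fb$^{-1}$ [6] | 0.65 | 1.1 | 2.3 | 0.24 |
| CMS, 138 fb$^{-1}$ [7] | – | 0.74 | – | – |
| HL-LHC [2] | 0.48 | 0.38 | 1.08 | 0.21 |
| 13 TeV, 3 ab$^{-1}$ [3] | 0.26 | 0.30 | 0.48 | 0.12 |
| HE-LHC [2] | 0.25 | 0.12 | 0.38 | 0.085 |

Our starting point is that gauge invariance ties these operators to charged final states. The accompanying $WW\gamma$ and $WWZ$ vertices were used at $e^-p$ colliders in Ref. [8]. Relations between NTGC operators and fermionic contact terms appear in Ref. [9], and CP-even contact terms of this type in $W\gamma$ production were computed in Ref. [10]. Signed azimuthal angles are established probes of CP-odd charged gauge couplings [11, 12]. The new elements here are the application to the operators (2) at hadron colliders, the inequality (22), and the resulting limits.

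To find the relevant vertices, define $J_\nu=iH^\dagger D_\nu H+{\rm h.c.}$ and $J^I_\nu=iH^\dagger\tau^ID_\nu H+{\rm h.c.}$ Then $iH^\dagger\{D_\rho,D_\nu\}H+{\rm h.c.}=\partial_\rho J_\nu+\partial_\nu J_\rho$, and likewise for the triplet. For antisymmetric tensors $X$ and $Y$, set

$$\begin{aligned}T_{\nu\rho}(X,Y)&=X_{\mu\nu}Y^\mu{}_\rho+Y_{\mu\nu}X^\mu{}_\rho-\tfrac12g_{\nu\rho}X_{\alpha\beta}Y^{\alpha\beta},\\
D^\rho T_{\nu\rho}&=X_{\mu\nu}D_\rho Y^{\mu\rho}+\tilde X_{\mu\nu}D_\rho\tilde Y^{\mu\rho}+(X\leftrightarrow Y).\end{aligned}\tag{3}$$

The second line follows from $\tilde X_{\mu\nu}\tilde Y^{\mu\rho}=Y_{\mu\nu}X^{\mu\rho}-\frac12\delta_\nu^\rho X_{\alpha\beta}Y^{\alpha\beta}$.

By the Higgs equation of motion, the divergences of $J$ and $J^I$ are proportional to Yukawa couplings, which we neglect. The combinations $\mathcal O_i+\mathcal O_i^\dagger$ for $i=BW,\tilde BW,WW,BB$ are then

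$$\tfrac12T_{\nu\rho}(B,W^I)D^\rho J^{I\nu},\quad \tfrac12T_{\nu\rho}(\tilde B,W^I)D^\rho J^{I\nu},\quad \tfrac14T_{\nu\rho}(W^I,W^I)\partial^\rho J^\nu,\quad T_{\nu\rho}(B,B)\partial^\rho J^\nu .$$

We integrate by parts and use the Bianchi identities and the field equations

$$D_\rho W^{I\mu\rho}=\mathcal J^{I\mu}\equiv g(j^{I\mu}+\tfrac12J^{I\mu}),\qquad \partial_\rho B^{\mu\rho}=\mathcal J^\mu\equiv g'(j_Y^\mu+\tfrac12J^\mu),$$

where $j^I$ and $j_Y$ are the fermion currents. This gives the equivalent interaction

$$\begin{aligned}\Delta\mathcal L=-\tfrac12\Big[&C_{BW}(B_{\mu\nu}\mathcal J^{I\mu}+W^I_{\mu\nu}\mathcal J^\mu)J^{I\nu}+C_{\tilde BW}(\tilde B_{\mu\nu}\mathcal J^{I\mu}-\tilde W^I_{\mu\nu}\mathcal J^\mu)J^{I\nu}\\&+(C_{WW}W^I_{\mu\nu}\mathcal J^{I\mu}+4C_{BB}B_{\mu\nu}\mathcal J^\mu)J^\nu\Big].\end{aligned}\tag{4}$$

In unitary gauge, without the Higgs boson, $J^3_\nu=-J_\nu=vM_ZZ_\nu$ and $J^{1,2}_\nu=vM_WW^{1,2}_\nu$. The only cubic vertex generated by the Higgs parts of $\mathcal J$ and $\mathcal J^I$ is $WWZ$. It does not enter $W\gamma$ or $Z\gamma$, and its contribution to $WZ$ has one power of energy fewer than the terms we keep.

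The fermionic parts give contact vertices for each quark chirality,

$$M_VV^\nu\,\bar q'\gamma^\mu q\,(aX_{\mu\nu}+\tilde a\tilde X_{\mu\nu}).\tag{5}$$

At high energy they produce a longitudinal boson $V$ and a transverse boson with field strength $X$. Up to overall signs,

$$\begin{aligned}
W_L\gamma:&\quad(a,\tilde a)=\frac{vgc_W}{2\sqrt2}(C_{BW},C_{\tilde BW}),\\
W_LZ_T:&\quad(a,\tilde a)=\frac{vgs_W}{2\sqrt2}(C_{BW},C_{\tilde BW}),\\
W_TZ_L:&\quad a=\frac{vg}{2\sqrt2}C_{WW},\\
Z_L\gamma:&\quad a=\frac v2\big[gT_3(c_WC_{BW}-s_WC_{WW})+g'Y(s_WC_{BW}-4c_WC_{BB})\big],\quad\tilde a=\frac v2g_\chi C_{\tilde BW}.
\end{aligned}\tag{6}$$

Here $g_\chi=gc_WT_3-g's_WY$ is the $Z$ coupling of the quark of chirality $\chi$, and only left-handed quarks enter the first three lines. The last line reproduces the form factors $h_1^{Z,\gamma}$ and $h_3^Z$ of Ref. [1].

With the amplitude given in the next section, each vertex yields the spin- and color-averaged cross section

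$$\hat\sigma=\frac{(a^2+\tilde a^2)\,\hat s^2}{576\pi}.\tag{7}$$

The charged channels thus grow exactly as fast as $Z\gamma$. Equation (6) also shows that $Z\gamma$ is blind to the direction $C_{WW}=(c_W/s_W)C_{BW}$, $C_{BB}=(s_W/4c_W)C_{BW}$.

## II. SIGNAL AND BACKGROUND ANALYSIS

We work at Born level, in the narrow-width approximation, and at leading power in $M_V/p_T$. All numbers follow from the formulas below; no event simulation is involved. We write $m=\sqrt{\hat s}$ and use $s_W^2=0.231$, $e^2=4\pi/128$ and $v=0.2462$ TeV. The branching ratios are 0.213 for $W\to\ell\nu$, 0.0673 for $Z\to\ell^+\ell^-$ and 0.200 for $Z\to\nu\bar\nu$, with $\ell=e,\mu$.

Consider $q\bar q'\to W\gamma$ in the partonic rest frame. Let the $W$ move along the third axis and the quark along $(-\sin\theta,0,c)$, with $c=\cos\theta$. The left-handed quark current is $\mathbf j=m(c,-i,\sin\theta)$. The conjugate polarization vectors for spin $\lambda=\pm1$ along the axis are $\mathbf e_\lambda=(1,-i\lambda,0)/\sqrt2$, so that $\mathbf j\cdot\mathbf e_\lambda=m(c-\lambda)/\sqrt2$.

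The unsuppressed SM amplitudes have opposite boson helicities [13], so both bosons carry the same $\mathbf e_\lambda$. This vector is null and orthogonal to both boson momenta, and the triple gauge diagram vanishes. The numerators of the two quark-exchange diagrams both reduce to $2(e_\lambda\cdot p_q)(e_\lambda\cdot j)$. Their denominators combine into $Q_{q'}/\hat t+Q_q/\hat u=-4f/(\hat s\sin^2\theta)$. Hence

$$\mathcal M_{SM}=A\;\mathbf j\cdot\mathbf e_\lambda,\qquad A=-\frac{2egf}{m\sin\theta},\qquad f=\frac16-\frac{Q_W}{2}c,\tag{8}$$

where $Q_W=\pm1$ is the $W$ charge. The zero of $f$ is the radiation amplitude zero [14].

In the vertex (5) the longitudinal polarization vector is $p_V/M_V$ at leading power. For a boson $X$ with polarization $\mathbf e_\lambda$ the amplitude is $\frac i2\hat s\,(a+i\lambda\tilde a)\,\mathbf j\cdot\mathbf e_\lambda$. Squaring and integrating gives Eq. (7).

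Let $z=\cos\theta^*$ and $\phi$ be the angles of the outgoing fermion ($\ell^-$ or $\nu$) in the $W$ rest frame. With the measure $\frac32dz\,d\phi/2\pi$, the normalized decay amplitudes are $D_\lambda=\frac12(z-\lambda)e^{i\lambda\phi}$ and $D_0=-\sqrt{(1-z^2)/2}$. The full amplitude for each photon state is

$$\mathcal M_\lambda=\frac{m(c-\lambda)}{\sqrt2}\Big[AD_\lambda+\frac{i\hat s}{2}(a+i\lambda\tilde a)D_0\Big].\tag{9}$$

The two terms have the same dependence on the photon helicity and interfere at leading power. Up to convention-dependent signs of $a$ and $\tilde a$,

$$\begin{aligned}\frac1{\hat s}\sum_\lambda|\mathcal M_\lambda|^2={}&\frac{A^2}{4}\big[(1+c^2)(1+z^2)+4cz\big]+\frac{\hat s^2}{8}(a^2+\tilde a^2)(1+c^2)(1-z^2)\\&+\frac{A\hat s}{2\sqrt2}\sqrt{1-z^2}\,(1+c^2+2cz)(a\sin\phi+\tilde a\cos\phi).\end{aligned}$$

The quark comes from either proton with equal probability. We therefore refer the angles to a fixed beam direction and average over $(c,\phi)\to(-c,\phi+\pi)$. We also let $z,\phi$ refer from now on to the charged lepton, which for $W^+$ means $(z,\phi)\to(-z,\phi+\pi)$. Both charges then have the same distribution,

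$$d\hat\sigma={\rm BR}\;\frac{e^2g^2}{1536\pi\hat s}\,(B+I+S)\;dc\;\frac32dz\;\frac{d\phi}{2\pi},\tag{10}$$

$$\begin{aligned}
B&=\frac{(\frac19+c^2)(1+c^2)(1+z^2)+\frac83c^2z}{1-c^2},\\
I&=2c\Big(1+c^2+\frac23z\Big)\sqrt{\frac{1-z^2}{1-c^2}}\;(\xi\sin\phi+\tilde\xi\cos\phi),\\
S&=(\xi^2+\tilde\xi^2)(1+c^2)(1-z^2),
\end{aligned}\tag{11}$$

where

$$(\xi,\tilde\xi)=\frac{vc_Wm^3}{4e}(C_{BW},C_{\tilde BW})=0.1723\,m^3\,(C_{BW},C_{\tilde BW}).\tag{12}$$

The unknown longitudinal momentum of the neutrino leaves the ambiguity $\phi\to\pi-\phi$ [15]. This removes the $\cos\phi$ term but preserves the $\sin\phi$ term. At leading power, all the variables we need are measured directly:

$$\begin{gathered}c=\tanh\frac{\eta_\ell-\eta_\gamma}{2},\qquad m=\frac{2p_T^\gamma}{\sin\theta},\qquad z=\frac{2p_T^\ell}{p_T^\gamma}-1,\\ T\equiv{\rm sign}(c\sin\phi)=\pm\,{\rm sign}\big[(\eta_\ell-\eta_\gamma)\sin\Delta\varphi\big].\end{gathered}\tag{13}$$

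Here $\Delta\varphi$ is the signed laboratory azimuth between the lepton and the missing transverse momentum.

We require $|z|<0.8$ and use two bins, $|c|<0.4$ and $0.4<|c|<0.8$. Each bin is split according to $T$. Let $B_k$ and $S_k$ be the integrals of $B$ and $S$ over bin $k$, and let $I_k$ be the integral of $TI$.

Terms odd in $z$ drop out. The integrals of $1+z^2$, $1-z^2$ and $\sqrt{1-z^2}$ with weight $\frac32$ are 2.912, 1.888 and 2.111, and $\langle|\sin\phi|\rangle=2/\pi$. The primitives in $c$ for $B$, $S$ and $I$ are, respectively,

$$\tfrac{20}9{\rm artanh}\,c-\tfrac{19}9c-\tfrac13c^3,\qquad c+\tfrac13c^3,\qquad-\tfrac13(5+c^2)\sqrt{1-c^2}.$$

The results are in Table II. There $x_k=S_k/B_k$ and $r_k=I_k^2/(B_kS_k)$, and $F_k$ is the fraction of all anomalous events that falls in the bin.

**TABLE II.** Bin integrals. The columns $S_k$, $I_k$ and $r_k$ refer to $W\gamma$ with $\tilde\xi=0$.

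| $k$ | $F_k$ | $B_k$ | $S_k/\xi^2$ | $I_k/\xi$ | $r_k$ | $x_k/(C^2m^6)$, $W\gamma$ | $x_k/(C_{WW}^2m^6)$, $WZ$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.2983 | 0.4407 | 1.591 | 0.4852 | 0.3358 | 0.1071 | 0.02872 |
| 2 | 0.3889 | 2.948 | 2.074 | 2.410 | 0.9502 | 0.02088 | 0.00892 |

For $C_{WW}$ we use $WZ\to\ell\nu\ell'\ell'$ and integrate over both decay azimuths, so that different helicity states do not interfere. The transverse SM amplitude follows from Eq. (8) by replacing $eQ$ with the left-handed $Z$ coupling. It has the approximate zero found in Ref. [16]. The longitudinal amplitude is the Goldstone amplitude $g^2\sin\theta/(2\sqrt2)$.

We cut at $|z|<0.8$ in the $Z$ decay, which keeps 72.8% of transverse and 94.4% of longitudinal $Z$ bosons. After averaging over the quark direction,

$$\frac{\sum|\mathcal M|^2}{g^4}=0.728\Big(c_W^2c^2+\frac{s_W^4}{9c_W^2}\Big)\frac{1+c^2}{1-c^2}+0.944\Big[\frac{1-c^2}{8}+\frac{v^2m^6C_{WW}^2}{32g^2}(1+c^2)\Big].\tag{14}$$

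The same two bins in $c$ give the last column of Table II, with the same $F_k$.

For comparison we treat $\nu\bar\nu\gamma$ in the same way. In Eq. (8) we replace $g/\sqrt2$ by $g_\chi$ and $f$ by $Q_q$. The $u\bar u$ and $d\bar d$ luminosities, relative to $u\bar d+d\bar u$, are taken as $\rho_u=0.64$ and $\rho_d=0.29$, as derived below. With $g_Z=g/c_W$ one has $\sum\rho_qQ_q^2g_\chi^2/g_Z^2=0.04676$, and the ratio of signal to background is

$$x=0.1032\,K\,m^6\sin^2\theta,\qquad K=\frac{4}{v^2g_Z^2}\sum_{q,\chi}\rho_q(a^2+\tilde a^2).\tag{15}$$

For one coupling at a time, $K/C^2=0.1661$, $0.1454$, $0.0413$ and $0.973$ for $C_{BW}$, $C_{\tilde BW}$, $C_{WW}$ and $C_{BB}$.

Because $\hat\sigma\propto\hat s^2$, the anomalous rate factorizes into moments $q_n=\int_0^1x^nq(x)\,dx$ of the parton densities. With $\tau=\hat s/s$, the moments of the charged luminosity are $L_n=\int\tau^n d\mathcal L=2(u_n\bar d_n+d_n\bar u_n)$. We neglect Cabibbo mixing and second-generation initial states.

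We use the Les Houches benchmark densities [17], defined at $\mu_0^2=2$ GeV$^2$ with $\alpha_s(\mu_0)=0.35$:

$$\begin{gathered}xu_v=5.1072\,x^{0.8}(1-x)^3,\qquad xd_v=3.06432\,x^{0.8}(1-x)^4,\qquad xg=1.7\,x^{-0.1}(1-x)^5,\\
x\bar d=0.1939875\,x^{-0.1}(1-x)^6,\qquad\bar u=(1-x)\bar d,\qquad s=\bar s=0.2(\bar u+\bar d).\end{gathered}\tag{16}$$

Their moments are Beta functions. Leading-order evolution with four flavors to $\mu=2$ TeV gives

$$\binom{\Sigma_n}{g_n}_{\!\mu}=e^{tP}\binom{\Sigma_n}{g_n}_{\!\mu_0},\qquad q_n(\mu)=e^{tP_{qq}}q_n(\mu_0)+\frac{\Sigma_n(\mu)-e^{tP_{qq}}\Sigma_n(\mu_0)}{8}.\tag{17}$$

Here $\Sigma$ is the quark singlet, $t=\frac6{25}\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]=0.3538$, and $P$ is the matrix of $x^n$ moments of the splitting functions. For $n=2$, for example, $(P_{qq},P_{qg},P_{gq},P_{gg})=(-\frac{25}9,\frac{14}{15},\frac79,-\frac{83}{15})$. The results are in Table III.

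**TABLE III.** Moments at $\mu=2$ TeV. The last row is the prediction of Eq. (18) divided by $L_n$.

| $n$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $10^3u_n$ | 214.6 | 40.66 | 12.67 | 5.019 | 2.318 |
| $10^3d_n$ | 112.7 | 15.94 | 4.159 | 1.433 | 0.587 |
| $10^3\bar u_n$ | 36.94 | 1.941 | 0.2698 | 0.0575 | 0.0159 |
| $10^3\bar d_n$ | 39.14 | 2.270 | 0.3448 | 0.0796 | 0.0236 |
| $10^6L_n$ | 25120 | 246.5 | 10.98 | 0.964 | 0.128 |
| ratio | 1.03 | 1 | 0.99 | 0.99 | 0.99 |

The values of $\rho_u$ and $\rho_d$ are the $n=2$ ratios. These ratios fall at higher $n$, so keeping them constant favors $\nu\bar\nu\gamma$ at large mass.

To impose mass cuts we need the distribution of anomalous events in $y=m/\sqrt s$. We interpolate it by

$$p(y)=1365\,y^2(1-y)^{12},\qquad\int_y^1p=(1-y)^{13}(1+13y+91y^2).\tag{18}$$

This form reproduces all five moments to about 3% or better.

Equation (7) and $L_2$ give the number of anomalous events before cuts, including branching ratios. At HL-LHC,

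$$N_{W\gamma}=3224\,(C_{BW}^2+C_{\tilde BW}^2),\qquad N_{WZ}=282\,C_{WW}^2,\qquad N_{\nu\bar\nu\gamma}=10240\,K.\tag{19}$$

At HE-LHC these numbers are multiplied by $5(27/14)^4=69.2$.

## III. RESULTS OF THE ANALYSIS

We use the expected Poisson likelihood ratio $q$ for data that follow the SM [18]. As in Ref. [3], limits are set at $q=4$.

In an angular bin and a narrow mass bin, let $B$, $S$ and $I$ now denote event numbers. The SM predicts $B/2$ events for each sign of $T$, and the model predicts $(B+S\pm I)/2$. The contribution to $q$ is

$$2S-B\ln\Big[(1+x)^2-\frac{I^2}{B^2}\Big]=S\,h(x,r),\qquad h(x,r)=2-\frac{\ln[1+(2-r)x+x^2]}{x}.\tag{20}$$

Summing over bins gives

$$q=N\int dy\;p(y)\sum_{k=1}^2F_k\,h\big(x_k(m),r_k\big).\tag{21}$$

The values of $r_k$ in Table II apply to $C_{BW}$. For $C_{\tilde BW}$ and $C_{WW}$ we have $r_k=0$, and the gain comes from the signal rate and the small central background. For $\nu\bar\nu\gamma$ the sum is replaced by $\frac38\int_{-1}^1dc\,(1+c^2)\,h(x,0)$, with $x$ from Eq. (15). This grants that channel full acceptance and knowledge of both $m$ and $\theta$, although only the photon is observed there.

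Without interference, $h(x,0)\simeq x$ at small $x$, so anomalous events count for little wherever the SM dominates. With interference this no longer happens. Let $N_{\rm win}$ be the number of anomalous $W\gamma$ events in any mass window, before angular cuts, with $C_{BW}$ the only nonzero coupling. Then, for any value of $C_{BW}$ and any parton densities,

$$q\ \ge\ 0.42\,N_{\rm win}.\tag{22}$$

To prove this, note first that $1+bx+x^2\le e^{bx}$ for $x\ge0$ whenever $b\ge\sqrt2$. Taking $b=2-r_1$ gives $h(x,r_1)\ge r_1$.

In the second bin $2-r_2<1.05$. Expanding the exponential to third order,

$$e^{1.16x}-(1+1.05x+x^2)\ \ge\ x\,(0.11-0.3272x+0.2601x^2)\ \ge\ 0,$$

because the quadratic has negative discriminant. Hence $h(x,r_2)\ge0.84$.

Both bounds hold at every mass, and $0.2983\times0.335+0.3889\times0.84>0.42$. Inserting them in Eq. (21) proves Eq. (22).

About ten anomalous events therefore suffice for exclusion, however many SM $W\gamma$ events accompany them. If the window contains a fraction $P$ of the signal and the efficiency is $\epsilon$, the HL-LHC limit is at most

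$$\Big[\frac{4}{0.42\times3224\,\epsilon P}\Big]^{1/2}=\frac{0.054}{\sqrt{\epsilon P}}.\tag{23}$$

Our main window is $1<m<3$ TeV at HL-LHC, which has the same upper cut as Ref. [3]. At HE-LHC we use the same range of $y$, that is $1.9<m<5.8$ TeV. Both windows have $P=0.567$, so Eq. (23) already gives 0.072 at HL-LHC for $\epsilon=1$. The two colliders are related by $q_{HE}(C)=1.344\,q_{HL}(7.173\,C)$.

We evaluate Eq. (21) by Simpson's rule. At HL-LHC the nodes $m=1,\,1.5,\,2,\,2.5,\,3$ carry the weights 0.0341, 0.1915, 0.1043, 0.1956 and 0.0413, which include $p$. Without the upper cut we continue in steps of 1 TeV. The following values in the main window allow a direct check:

| channel and coupling | weighted sums of $h$ | $q$ |
|---|---|---|
| $W\gamma$, $C_{BW}=0.065$ | 0.206, 0.535 | 3.67 |
| $W\gamma$, $C_{\tilde BW}=0.15$ | 0.138, 0.0366 | 4.03 |
| $WZ$, $C_{WW}=0.38$ | 0.198, 0.0864 | 3.78 |
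| $\nu\bar\nu\gamma$, $C_{\tilde BW}=0.25$ | 0.0418 | 3.89 |

As a test of the normalization, we apply the $\nu\bar\nu\gamma$ calculation to the setting of Ref. [3]: 13 TeV, 3 ab$^{-1}$ and $m<3$ TeV. We obtain $|h_3^Z|<0.81\times10^{-4}$, against their $0.90\times10^{-4}$ from the photon $p_T$ spectrum with CTEQ densities. The agreement is at the 10% level, and the difference has the sign expected from the extra information we grant this channel.

**TABLE IV.** Expected $2\sigma$ limits on $|C_i|$ in TeV$^{-4}$. The charged channels are $W\gamma$ for $C_{BW}$ and $C_{\tilde BW}$, and $WZ$ for $C_{WW}$. The efficiency is one except in the degraded rows.

| collider, mass range | channel | $C_{BW}$ | $C_{\tilde BW}$ | $C_{WW}$ | $C_{BB}$ |
|---|---|---|---|---|---|
| HL-LHC, main window | **charged** | **0.068** | **0.15** | **0.39** | – |
| | $\nu\bar\nu\gamma$ | 0.24 | 0.25 | 0.47 | 0.097 |
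| | charged, degraded | 0.16 | 0.23 | 0.59 | – |
| HL-LHC, no upper cut | **charged** | **0.051** | **0.080** | **0.22** | – |
| | $\nu\bar\nu\gamma$ | 0.12 | 0.12 | 0.23 | 0.048 |
| HE-LHC, main window | **charged** | **0.0082** | **0.019** | **0.049** | – |
| | $\nu\bar\nu\gamma$ | 0.030 | 0.032 | 0.061 | 0.013 |
| | charged, degraded | 0.020 | 0.030 | 0.076 | – |
| HE-LHC, no upper cut | **charged** | **0.0062** | **0.010** | **0.028** | – |
| | $\nu\bar\nu\gamma$ | 0.015 | 0.016 | 0.030 | 0.0061 |

The limits are collected in Table IV. In the main window at HL-LHC they improve on Ref. [3] by factors of 3.8, 2.0 and 1.2, and on Ref. [2] by factors of 7, 2.5 and 2.8. Part of these differences comes from the collision energy, the mass range and, for Ref. [2], detector effects. This is especially so at HE-LHC.

The gain due to the channel alone is the ratio to our own $\nu\bar\nu\gamma$ rows, in which the overall normalization of the parton densities largely cancels. In the main window it is 3.5, 1.7 and 1.2 at HL-LHC and 3.7, 1.7 and 1.2 at HE-LHC. Without the upper cut it is about 2.3 for $C_{BW}$ and 1.5 for $C_{\tilde BW}$, and marginal for $C_{WW}$. Combining $WZ$ with $\nu\bar\nu\gamma$ in the main window gives $|C_{WW}|<0.35$ at HL-LHC and 0.044 at HE-LHC.

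The limit on $C_{BW}$ hardly depends on knowing the background normalization. If the normalization of every mass and angular bin is left free, Eq. (20) becomes $-B\ln[1-I^2/(B+S)^2]\ge Sr/(1+x)^2$. The HL-LHC limit then moves only from 0.068 to 0.070.

We have not computed higher-order corrections, reducible backgrounds or detector response. QCD radiation partly fills the amplitude zeros, so a real analysis needs a jet veto or a cut on the $p_T$ balance of the bosons. The asymptotic relation between $q$ and the confidence level is also only approximate in the rate measurements, where few events matter.

To show how much room there is for such effects, the degraded rows of Table IV make three assumptions together:

- The efficiency is 50%.
- The background is multiplied by 4 in the inner bin and by 2 in the outer bin, and the excess does not interfere.
- The sign $T$ is wrong in 10% of events.

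These are assumptions, not estimates of detector performance. With them, the limits on $C_{BW}$ and $C_{\tilde BW}$ are still stronger than the unit-efficiency projections of Ref. [3]. The limit on $C_{WW}$ is then stronger than that of Ref. [2] but weaker than that of Ref. [3].

The charged-channel limits from Eq. (21) also hold when all four couplings vary:

- By Eq. (6), $W\gamma$ does not depend on $C_{WW}$ or $C_{BB}$.
- Equation (20) increases with $|I|$. At fixed $I$ it increases with $S$ whenever $x(1+x)\ge I^2/B^2$, which holds because $r_k<1$. Turning on either of $C_{BW}$ and $C_{\tilde BW}$ therefore cannot weaken the limit on the other.
- In $WZ$ these two couplings only add $W_LZ_T$ events, which increases $q$.

This closes the blind direction of $\nu\bar\nu\gamma$. Right-handed quarks there constrain $C_{BB}-0.137\,C_{BW}$ by themselves, and they supply 92.5% of the $C_{BB}$ rate. That combination is thus bounded by 1.04 times the single-coupling limit. In the main window we obtain $|C_{BB}|<0.11$ at HL-LHC and 0.014 at HE-LHC with the other three couplings free. The $\nu\bar\nu\gamma$ channel alone gives no such bound.

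Finally, the effective theory requires $m<\Lambda$, so the main HL-LHC window applies to new physics above 3 TeV. The asymmetry remains useful at much lower mass. The window $1<m<1.6$ TeV implies $p_T^\gamma<800$ GeV, the range used in Ref. [2]. It has $P=0.155$ at HL-LHC and $P=0.039$ at HE-LHC, and Eq. (22) gives $|C_{BW}|<0.14$ and $0.033$. For a Wilson coefficient of one, these correspond to $\Lambda>1.64$ TeV and $2.3$ TeV, above every mass used.

## IV. CONCLUSIONS

Three of the four dimension-8 operators that generate $ZZ\gamma$ and $Z\gamma\gamma$ couplings also generate $W\gamma$ or $WZ$ amplitudes with the same energy growth. In $\ell\nu\gamma$, the chiral $W$ couplings leave a large CP-odd interference that survives both the unknown quark direction and the neutrino ambiguity. Its significance obeys the bound (22) at every mass and for every value of the coupling.

At leading order, the charged channels improve on $\nu\bar\nu\gamma$ by factors of about 3.5 for $C_{BW}/\Lambda^4$, 1.7 for $C_{\tilde BW}/\Lambda^4$ and 1.2 for $C_{WW}/\Lambda^4$ at both HL-LHC and HE-LHC. Together with $\nu\bar\nu\gamma$ they bound all four couplings simultaneously. The operator $\mathcal O_{BB}$ gives no $W\gamma$ or $WZ$ amplitude, and its single-coupling limit is unchanged.

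The absolute limits rely on benchmark parton densities and the interpolation (18), and should be refined with higher-order and detector studies. ATLAS and CMS already measure azimuthal distributions in $W\gamma$ production [19, 20], so the method can be tested on existing data.
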